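\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline M}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Modular compactifications of $M_g$ need not be schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smyth classified the stable modular compactifications of $M_{g,n}$ in terms of extremal assignments. Their coarse spaces are proper algebraic spaces. We prove that for every $g\geq 48$ and $n\geq 0$, one of them is not a scheme. We also show that every genus $0$ compactification with non-projective normalization produces such examples in all large genera. Lastly, we construct $2^{\Omega(g^2)}$ inequivalent compactifications of $M_g$ that are not schemes.
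\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. A \emph{modular compactification} of $M_{g,n}$ is a proper open substack of the stack of smoothable $n$-pointed curves of genus $g$. It is \emph{stable} if, on the normalization of each of its curves, every rational component has at least three points lying over singular or marked points. By Smyth's classification \cite[Theorem 1.9]{smyth}, stable modular compactifications are indexed by combinatorial rules $Z$, called extremal assignments, that say which components of a stable curve are to be contracted. We write $\M_{g,n}(Z)$ for the coarse moduli space. It is a proper algebraic space by \cite{keel-mori}, but the construction provides neither a polarization nor affine charts. This leaves two basic questions:

\begin{question}\label{Q:projective}
Is $\M_{g,n}(Z)$ always projective?
\end{question}

\begin{question}\label{Q:scheme}
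Is $\M_{g,n}(Z)$ always a scheme?
\end{question}

The best known examples are projective. They include the spaces of pseudostable curves \cite{schubert}, of weighted pointed stable curves \cite{hassett}, and the modular GIT quotients of \cite{GJM}; see \cite{FS} for a survey. Moon, Summers, von Albade, and Xie \cite{MSAX} answered Question~\ref{Q:projective} negatively, with examples in genus $0$. In the direction of Question~\ref{Q:scheme}, they proved that the genus $0$ spaces defined by what they call smooth extremal assignments are schemes, even when they are not projective. To our knowledge, Question~\ref{Q:scheme} has remained open.

We answer it negatively, and no marked points are needed:

\begin{thm}\label{T:main}
For every $g\geq 48$ and $n\geq 0$, there is an extremal assignment $Z$ such that neither $\M_{g,n}(Z)$ nor its normalization is a scheme. More precisely, $\M_{g,n}(Z)$ contains a complete curve that is contracted by every morphism from $\M_{g,n}(Z)$ to a scheme of finite type.
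\end{thm}

The assignment is explicit. It contracts only smooth rational components, so the curves it parameterizes have no singularities other than rational $m$-fold points, and $\M_{g,n}(Z)$ is a birational contraction of $\M_{g,n}$. We do not know the least genus in which such an example exists.

All our assignments have the form $Z_\cA$, where $\cA$ is a \emph{closed family} of integer partitions (Definition~\ref{D:closed}). With this construction, a failure of projectivity in genus $0$ becomes a failure to be a scheme in large genus:

\begin{thm}\label{T:transfer}
Let $Z$ be an extremal assignment for $\M_{0,m+1}$ such that the normalization of $\M_{0,m+1}(Z)$ is not projective. Then there is a finite closed family $\cA$ such that $\M_{g,n}(Z_\cA)$ is not a scheme for all $g\gg 0$ and all $n\geq 0$.
\end{thm}

We close by counting. Call two of the spaces $\M_g(Z_\cA)$ \emph{equivalent} if the natural morphisms to them from $\M_g$ contract the same curves.

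\begin{thm}\label{T:count}
As $\cA$ runs over the closed families of partitions of size less than $g/2$, the spaces $\M_g(Z_\cA)$ include at least $2^{g^2/1200-O(g)}$ pairwise inequivalent ones that are not schemes. At most $2^{O(g\log g)}$ equivalence classes contain a projective one.
\end{thm}

The obstruction we use is a numerical relation among curves that meet a single fiber of $\M_{g,n}\to \M_{g,n}(Z)$. Obstructions of this kind go back to Hironaka's examples \cite[Appendix B, Example 3.4.2]{hartshorne}; see \cite{kollar} for non-quasi-projective moduli spaces of other kinds. Such a relation can occur here because one stable curve may carry several unmarked tails of the same genus, and boundary divisors do not tell them apart. Closed families are a rooted variant of the families of partitions that describe $S_n$-invariant assignments in \cite[Section 9]{MSAX}. The passage from $\M_g$ to symmetric divisors in genus $0$ by attaching elliptic tails is from \cite{GKM}. The proof of Theorem~\ref{T:transfer} records the labels of marked points in the sizes of attached tails, a device used for divisor classes in \cite[Theorem (4.7)]{GKM} and \cite{FM}.

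\subsection*{AI disclosure}
The proofs and the text of this paper were produced by an AI system. No step relies on a computer calculation.

\section{Generalities}

We write $\M_{g,n}$ for the coarse moduli space of stable curves. It is a normal, $\QQ$-factorial, projective variety. The \emph{special points} of a component of a stable curve are its marked points and its branches of nodes.

\subsection{Extremal assignments}
We recall \cite[Definitions 1.5 and 1.8]{smyth}. An \emph{extremal assignment} chooses a set $Z(G)$ of vertices in each dual graph $G$ of a stable $n$-pointed curve of genus $g$, so that:
\begin{enumerate}
\item[(Z1)] $Z(G)$ is not the set of all vertices.
\item[(Z2)] $Z(G)$ is invariant under the automorphisms of $G$.
\item[(Z3)] If $G$ is obtained from $G'$ by contracting edges, then a vertex of $G$ lies in $Z(G)$ if and only if all vertices of $G'$ above it lie in $Z(G')$.
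\end{enumerate}
For a stable curve $C$, let $Z(C)$ be the union of the \emph{assigned} components. A smoothable curve is \emph{$Z$-stable} if it is obtained from some stable curve $C$ by contracting each connected component $R$ of $Z(C)$ to a point of genus $p_a(R)$, with one branch for each point where $R$ meets the rest of $C$. We use the following results of Smyth:
\begin{itemize}
\item The $Z$-stable curves form a stable modular compactification \cite[Theorem 1.9]{smyth}.
\item The $Z$-stable limit of a one-parameter family of smooth curves is such a contraction of its stable limit \cite[Section 3.2]{smyth}.
\item The only singularity of genus $0$ with $m$ branches is the rational $m$-fold point, that is, the union of the coordinate axes in $\CC^m$ \cite[Lemma 1.17]{smyth}.
\end{itemize}

\subsection{Contraction morphisms}
We say that $Z$ is \emph{rational} if all connected components of all the curves $Z(C)$ have arithmetic genus $0$. In this case a stable curve $C$ has a unique contraction $C^Z$ as above. It is obtained by deleting each connected component of $Z(C)$ and gluing the points where it was attached into a rational $m$-fold point. For $g=0$, the morphism in the next proposition appears in \cite[Section 3]{MSAX}.

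\begin{prop}\label{P:contraction}
Let $Z$ be a rational extremal assignment.
\begin{enumerate}
\item The map $C\mapsto C^Z$ is a birational morphism $\pi\colon \M_{g,n}\to \M_{g,n}(Z)$.
\item Let $G$ be a stable dual graph with gluing map $\xi\colon \prod_{v} M_{g(v),n(v)}\to \M_{g,n}$, and let $\Gamma$ be an irreducible curve in the source of $\xi$. Then $\pi\circ\xi$ is constant on $\Gamma$ if and only if the projection $\Gamma\to M_{g(v),n(v)}$ is constant for every $v\notin Z(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $W\subset \M_{g,n}\times \M_{g,n}(Z)$ be the closure of the diagonal copy of $M_{g,n}$. Every closed point of $W$ is the limit of a one-parameter family of smooth curves, so it has the form $(C,C^Z)$. Thus $W\to\M_{g,n}$ is proper, birational, and bijective. It is an isomorphism by Zariski's Main Theorem.

(2) The curve $C^Z$ is built from $G$ and the pointed normalizations of the unassigned components. This proves one direction. For the other, observe that a connected component of $Z(C)$ has at least three marked points and attaching points in total. Its image in $C^Z$ is therefore singular or marked. It follows that $C^Z$ determines the set of normalized unassigned components, each with its set of special points. So if $\pi\circ\xi$ is constant on $\Gamma$ and $v\notin Z(G)$, the projection $\Gamma\to M_{g(v),n(v)}$ has finite image, and hence is constant.
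\end{proof}

\subsection{Forks}
By a \emph{partition} we mean an unordered tuple $\lambda=(\lambda_1,\dots,\lambda_k)$ of $k\geq 2$ positive integers. Its \emph{size} is $|\lambda|=\sum\lambda_i$.

\begin{definition}
Suppose $|\lambda|<g/2$. A component of a stable curve of genus $g$ is a \emph{fork of type $\lambda$} if it is smooth and rational, has exactly $k+1$ special points, and $k$ of these are separating nodes that cut off unmarked subcurves of genera $\lambda_1,\dots,\lambda_k$. We call these subcurves the \emph{tails} of the fork, and the remaining special point its \emph{root}.
\end{definition}

If the root is a node, then it is separating too. The root, and hence the type, of a fork is unique. Indeed, suppose two different roots give types $\lambda$ and $\lambda'$. The first root then cuts off a subcurve whose genus is a part of $\lambda'$, so that $g\leq |\lambda|+|\lambda'|<g$, which is absurd.

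\subsection{Curve classes}
Let $\lambda=(a,b,c)$ have size $T<g/2$. Consider the gluing map
\[
\M_{0,4}\times \bigl(\M_{a,1}\times \M_{b,1}\times \M_{c,1}\times \M_{g-T,n+1}\bigr)\longrightarrow \M_{g,n}.
\]
Fixing any point of the second factor gives a non-constant map $\M_{0,4}\to \M_{g,n}$, which we call an \emph{F-curve of type $\lambda$}. Its general member contains a fork of type $\lambda$ whose cross-ratio varies. The second factor is connected, so the push-forward of $[\M_{0,4}]$ is a class $\beta_\lambda\in N_1(\M_{g,n})$ that depends only on $\lambda$.

\begin{lemma}\label{L:degrees}
Let $3\leq T<g/2$, and let $E$ be a divisor on $\M_{g,n}$. There is a function $u\colon\{1,\dots,T-1\}\to\QQ$ such that $u(T-k)=-u(k)$ for all $k$, and
\begin{equation}\label{E:degrees}
E\cdot\beta_{(a,b,c)}=u(a)+u(b)+u(c)\qquad\text{whenever } a+b+c=T.
\end{equation}
\end{lemma}

\begin{proof}
Define $j\colon \M_{0,T+1}\to\M_{g,n}$ by attaching copies of one fixed elliptic curve at the first $T$ points, and a fixed curve in $\M_{g-T,n+1}$ at the last point. This map is $S_T$-invariant. The Picard group of $\M_{0,T+1}$ is generated by the boundary divisors $\Delta_I$, where $I\subset\{1,\dots,T\}$ and $2\leq |I|\leq T-1$ \cite{keel}. Averaging over $S_T$, we can write
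\[
j^*E\equiv \sum_I e_{|I|}\,\Delta_I,\qquad e_k\in\QQ.
\]
Put $e_1=0$.

Split $\{1,\dots,T\}$ into sets $A,B,C$ of sizes $a,b,c$. The F-curve of $\M_{0,T+1}$ with parts $A,B,C,\{T+1\}$ is mapped by $j$ to an F-curve of type $(a,b,c)$. It has degree $1$ on $\Delta_{A\cup B}$, $\Delta_{A\cup C}$, $\Delta_{B\cup C}$, degree $-1$ on those of $\Delta_A,\Delta_B,\Delta_C$ that are defined, and degree $0$ on all other boundary divisors \cite[Lemma 4.3]{keel-mckernan}. Hence
\[
E\cdot\beta_{(a,b,c)}=e_{T-a}+e_{T-b}+e_{T-c}-e_a-e_b-e_c,
\]
and we take $u(k)=e_{T-k}-e_k$.
\end{proof}

\section{Closed families of partitions}

Let $\mu$ and $\nu$ be partitions such that $|\nu|$ is a part of $\mu$. We then say that $(\mu,\nu)$ is \emph{composable}, and we write $\mu\circ\nu$ for the partition obtained from $\mu$ by replacing one part equal to $|\nu|$ with the parts of $\nu$.

\begin{definition}\label{D:closed}
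A set $\cA$ of partitions is a \emph{closed family} if for every composable pair $(\mu,\nu)$,
\begin{equation}\label{E:closed}
\mu\circ\nu\in\cA\quad\Longleftrightarrow\quad \mu\in\cA\ \text{ and }\ \nu\in\cA.
\end{equation}
If all members of $\cA$ have size less than $g/2$, we let $Z_\cA$ be the rule that assigns the forks whose type lies in $\cA$.
\end{definition}

\begin{prop}\label{P:assignment}
$Z_\cA$ is a rational extremal assignment. The morphism $\pi\colon\M_{g,n}\to\M_{g,n}(Z_\cA)$ contracts an F-curve of type $\lambda$ if and only if $\lambda\in\cA$.
\end{prop}

\begin{proof}
Forks are smooth and rational, and all nodes on them are separating. So a connected union of forks has arithmetic genus $0$. This gives rationality and, as $g>0$, axiom (Z1). Axiom (Z2) is clear.

It is enough to check (Z3) for the contraction of a single edge $e$. A vertex that is not an endpoint of $e$ is a fork of type $\lambda$ before the contraction if and only if it is one afterwards. If $e$ is a loop, then its endpoint is a fork neither before nor afterwards. So assume that $e$ joins distinct vertices $v_1$ and $v_2$, which merge into $v$.

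Suppose $v$ is a fork of type $\lambda\in\cA$. Then $v_1$ and $v_2$ have genus $0$ and carry no loops, and $e$ is separating. Say the root of $v$ lies on $v_1$. Then $v_2$ is a fork of some type $\nu$ with root $e$, and $v_1$ is a fork of some type $\mu$, where $\mu\circ\nu=\lambda$. Both are assigned by \eqref{E:closed}.

Conversely, suppose $v_1$ and $v_2$ are forks of types $\mu,\nu\in\cA$. Then $e$ is separating. If $e$ were the root of both or of neither, then both sides of $e$ would have genus less than $g/2$. So $e$ is the root of exactly one of them, say $v_2$. Then $v$ is a fork of type $\mu\circ\nu$, and it is assigned by \eqref{E:closed}.

The last assertion follows from Proposition~\ref{P:contraction}(2) and the uniqueness of the type of a fork.
\end{proof}

\subsection{Key Lemma}
An affine chart on the target of a morphism from $\M_{g,n}$ yields a divisor with prescribed signs on nearby curves.

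\begin{lemma}\label{L:key}
Let $h\colon\M_{g,n}\to Y$ be a morphism to an algebraic space of finite type. Let $U\subset Y$ be an affine open subspace that meets the image of $h$, and let $\varphi_1,\dots,\varphi_s$ generate the algebra $\cO(U)$. Then there is an effective Cartier divisor $E$ on $\M_{g,n}$ such that:
\begin{enumerate}
\item $E$ is disjoint from $h^{-1}(U)$. In particular, $E$ has degree $0$ on every complete curve in $h^{-1}(U)$.
\item The rational functions $1,h^*\varphi_1,\dots,h^*\varphi_s$ are global sections of $\cO(E)$.
\item $E\cdot B>0$ for every irreducible complete curve $B$ that meets $h^{-1}(U)$ and is not contracted by $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a positive Cartier multiple of the sum of the polar divisors of the $h^*\varphi_i$. These functions are regular on $h^{-1}(U)$, so (1) and (2) hold. Since $\M_{g,n}$ is normal, they are regular everywhere off $E$.

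Let $B$ be as in (3). It is not contained in $E$ by (1). If it were disjoint from $E$, then each $h^*\varphi_i$ would be regular on $B$, hence constant. Then $h$ would be constant on the dense open subset $B\cap h^{-1}(U)$, and so on $B$. Therefore $E\cdot B>0$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

\subsection{Main construction}
Let $\cA$ consist of the following partitions.
\begin{center}
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|l}
Size & Members \\ \hline
$6$ & $(3,3)$\\
$7$ & $(2,5),\ (3,4)$\\
$8$ & $(3,5),\ (4,4)$\\
$9$ & $(3,6),\ (4,5),\ (3,3,3)$\\
$10$ & $(5,5)$\\
$12$ & $(2,10),\ (3,9),\ (4,8),\ (5,7),\ (6,6),$\\
 & $(3,3,6),\ (4,4,4),\ (3,4,5),\ (2,5,5),\ (3,3,3,3)$
\end{tabular}
\end{center}

\begin{lemma}\label{L:twelve}
$\cA$ is a closed family.
\end{lemma}

\begin{proof}
The numbers that occur in the table both as a part and as a size are $6,7,8,9,10$. They give $3,2,2,3,1$ composable pairs of members of $\cA$, respectively. The eleven compositions are
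\begin{align*}
(3,3,3)&=(3,6)\circ(3,3),\\
(3,3,6)&=(6,6)\circ(3,3)=(3,9)\circ(3,6),\\
(4,4,4)&=(4,8)\circ(4,4),\\
(3,4,5)&=(5,7)\circ(3,4)=(4,8)\circ(3,5)=(3,9)\circ(4,5),\\
(2,5,5)&=(5,7)\circ(2,5)=(2,10)\circ(5,5),\\
(3,3,3,3)&=(3,3,6)\circ(3,3)=(3,9)\circ(3,3,3).
\end{align*}
They all lie in $\cA$. Conversely, a composition has at least three parts. The left-hand sides above are all the members of $\cA$ with at least three parts, and every way of writing one of them as $\mu\circ\nu$ appears on the right.
\end{proof}

Assume from now on that $g\geq 25$, so that $Z:=Z_\cA$ is defined. Note that $(2,2,8)\notin\cA$.

\begin{lemma}\label{L:relation}
A divisor of degree $0$ on $\beta_{(3,3,6)}$, $\beta_{(4,4,4)}$, $\beta_{(3,4,5)}$, and $\beta_{(2,5,5)}$ has degree $0$ on $\beta_{(2,2,8)}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:degrees} with $T=12$. We have $u(6)=0$ and $u(8)=-u(4)$. The four hypotheses give, in turn, $u(3)=0$, $u(4)=0$, $u(5)=0$, and $u(2)=0$. Hence $2u(2)+u(8)=0$.
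\end{proof}

\begin{remark}
By Proposition~\ref{P:assignment} and Lemma~\ref{L:relation}, every line bundle on $\M_{g,n}(Z)$ has degree $0$ on the image of an F-curve of type $(2,2,8)$, which is a curve. So $\M_{g,n}(Z)$ is not projective for any $g\geq 25$. We need the larger genus in order to bring all five F-curves to one fiber of $\pi$.
\end{remark}

\subsection{A point with no affine neighborhood}
Let $g\geq 48$. Fix a smooth curve $K$ of genus $g-48$ with $n$ marked points and four further points. At these four points, attach by their roots four forks of types
\[
(3,3,6),\qquad (4,4,4),\qquad (3,4,5),\qquad (2,5,5).
\]
We fix all twelve tails and take them to be smooth, with one exception: the last tail of the second fork is a fork $R$ of type $(2,2)$ together with its two smooth tails of genus $2$. The result is a stable $n$-pointed curve of genus $g$. Varying the four cross-ratios gives a morphism
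\[
\Phi\colon (\M_{0,4})^4\to\M_{g,n}.
\]
Its restrictions to the coordinate lines are F-curves of the four types above. By Proposition~\ref{P:assignment}, the composition $\pi\circ\Phi$ is constant.

\begin{claim}\label{C:B}
There is an F-curve $B$ of type $(2,2,8)$ that meets the image of $\Phi$.
\end{claim}

\begin{proof}
Choose a curve $C$ in the image of $\Phi$ on which the second fork has broken into two components. One is a fork of type $(4,4)$ that carries the two smooth tails. The other is a fork $R'$ of type $(4,8)$ that meets $K$ and $R$. The subcurve $R\cup R'$ has genus $0$ and meets the rest of $C$ at four separating nodes. These cut off unmarked subcurves of genera $2$, $2$, and $8$, and a subcurve of genus $g-12$ that contains $K$. So $R\cup R'$ is a boundary point of $\M_{0,4}$. Varying it while keeping these four subcurves fixed gives $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
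Let $h\colon\M_{g,n}\to Y$ be any morphism to an algebraic space of finite type such that $h\circ\Phi$ is constant, with value $y$. Suppose that $y$ has an affine open neighborhood $U$, and take $E$ as in Lemma~\ref{L:key}. The image of $\Phi$ lies in $h^{-1}(U)$, so $E$ satisfies the hypotheses of Lemma~\ref{L:relation}. Hence $E\cdot B=0$. As $B$ meets $h^{-1}(U)$ by Claim~\ref{C:B}, Lemma~\ref{L:key}(3) shows that $h$ contracts $B$.

On the other hand, $\pi$ does not contract $B$, because $(2,2,8)\notin\cA$. Taking $h=\pi$, we see that $\M_{g,n}(Z)$ is not a scheme. The lift of $\pi$ to the normalization is also constant on the connected image of $\Phi$ and non-constant on $B$, so the normalization is not a scheme either. Finally, if $f$ is a morphism from $\M_{g,n}(Z)$ to a scheme of finite type, then the case $h=f\circ\pi$ shows that $f$ contracts the curve $\pi(B)$.
\end{proof}

\section{Proof of Theorem \ref{T:transfer}}

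We use the following theorem of Benoist \cite{benoist}, which extends the Chevalley--Kleiman criterion: \emph{a normal variety is quasi-projective if each of its finite subsets lies in an affine open subset.}

Write $M=\M_{0,m+1}$, with markings $1,\dots,m,*$. Let $X$ be the normalization of $\M_{0,m+1}(Z)$, and let $p\colon M\to X$ be the birational morphism given by Proposition~\ref{P:contraction}. It has connected fibers, and $p_*\cO_M=\cO_X$.

\subsection{From labels to genera}
For $I\subset\{1,\dots,m\}$, set $w(I)=\sum_{i\in I}2^{i-1}$, and put $T=2^m-1$. The function $w$ is injective.

A vertex $v$ of a stable dual graph for $M$ determines disjoint non-empty subsets $I_1,\dots,I_k$ of $\{1,\dots,m\}$, namely the sets of markings on the branches at $v$ that do not contain $*$. Contracting all edges that are not incident to $v$ and using (Z3), we see that whether $v$ is assigned depends only on the collection $\{I_1,\dots,I_k\}$. Define
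\[
\cA=\bigl\{\,(w(I_1),\dots,w(I_k)) \ \big|\ \{I_1,\dots,I_k\}\text{ is assigned by }Z\,\bigr\}.
\]

\begin{lemma}
$\cA$ is a closed family.
\end{lemma}

\begin{proof}
Suppose $\mu\circ\nu\in\cA$ comes from a collection $\mathcal I$. Then $\nu$ comes from a subcollection $\mathcal J\subset\mathcal I$, and $\mu$ comes from the collection $\mathcal I'$ in which the members of $\mathcal J$ are replaced by their union. The vertices $\mathcal I'$ and $\mathcal J$ are the endpoints of an edge whose contraction gives $\mathcal I$. So $\mu,\nu\in\cA$ by (Z3).

Conversely, suppose $\mu,\nu\in\cA$ are composable and come from $\mathcal I'$ and $\mathcal J$. As $w$ is injective, the member of $\mathcal I'$ of weight $|\nu|$ is the union of the members of $\mathcal J$. So we are in the same situation as before, and (Z3) gives $\mu\circ\nu\in\cA$.
\end{proof}

Let $g>2T$, and put $Y=\M_{g,n}(Z_\cA)$. Fix a smooth pointed curve of genus $2^{i-1}$ for each $i$. For $D\in\M_{g-T,n+1}$, let $att_D\colon M\to\M_{g,n}$ be the map that attaches these curves at $1,\dots,m$, and attaches $D$ at $*$.

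\begin{lemma}\label{L:finite}
We have $\pi\circ att_D=q_D\circ p$ for a finite morphism $q_D\colon X\to Y$.
\end{lemma}

\begin{proof}
Under $att_D$, the vertex $\{I_1,\dots,I_k\}$ becomes a fork of type $(w(I_1),\dots,w(I_k))$. By the injectivity of $w$, this fork is assigned by $Z_\cA$ if and only if the vertex is assigned by $Z$. By Proposition~\ref{P:contraction}(2), the morphisms $p$ and $\pi\circ att_D$ contract the same curves. In particular, $\pi\circ att_D$ is constant on the fibers of $p$. So the image of $M$ in $X\times Y$ is proper, birational, and bijective over $X$, and is therefore the graph of a morphism $q_D$. This morphism is proper and contracts no curve, so it is finite.
\end{proof}

\subsection{From one affine chart to a polarization}

\begin{proof}[Proof of Theorem \ref{T:transfer}]
Suppose that $\M_{g,n}(Z_\cA)$ is a scheme for pairs $(g,n)$ with $g$ arbitrarily large. We show that $X$ is projective. By Lemma~\ref{L:finite}, $X$ is a scheme, so it is a normal complete variety. By Benoist's theorem, it is enough to show that any closed points $x_1,\dots,x_N\in X$, where $N\geq 3$, lie in an affine open subset.

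Choose $(g,n)$ with $g\geq NT$ such that $Y$ is a scheme. Choose curves $C_i\in p^{-1}(x_i)$, and attach the fixed tails to each of them at $1,\dots,m$. Then attach all $N$ of the resulting curves, at $*$, to a smooth $n$-pointed curve of genus $g-NT$. This gives a point $C\in\M_{g,n}$. For each $i$, we have $C=att_{D_i}(C_i)$, where $D_i$ is what remains of $C$ after $C_i$ and its tails are removed.

Let $U$ be an affine neighborhood of $\pi(C)$, and take $\varphi_1,\dots,\varphi_s$ and $E$ as in Lemma~\ref{L:key}, for $h=\pi$. The maps $att_D$ form a connected family, and numerical and linear equivalence agree on $M$ \cite{keel}. So the isomorphism class of
\[
L:=att_{D_i}^*\,\cO(E)
\]
does not depend on $i$.

Put $W_i=q_{D_i}^{-1}(U)$. This is an open neighborhood of $x_i$, and it is finite over $U$. The section $1$ of $\cO(E)$ pulls back to a section $\sigma_i$ of $L$ with no zeros on $p^{-1}(W_i)$. For every $\sigma\in H^0(M,L)$, the function $\sigma/\sigma_i$ is regular on $p^{-1}(W_i)$, so it descends to $W_i$. Hence the rational map
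\[
\psi\colon X\dashrightarrow \PP\bigl(H^0(M,L)^\vee\bigr)
\]
is a morphism on $W:=W_1\cup\dots\cup W_N$. By Lemma~\ref{L:key}(2), the functions $\sigma/\sigma_i$ include the pullbacks of $\varphi_1,\dots,\varphi_s$. So each fiber of $\psi|_{W_i}$ lies in a fiber of $W_i\to U$, and $\psi|_W$ is quasi-finite. By Zariski's Main Theorem, $W$ is quasi-projective. Therefore $x_1,\dots,x_N$ lie in an affine open subset of $W$.
\end{proof}

\section{Proof of Theorem \ref{T:count}}

In this section $n=0$, and all partitions have size less than $g/2$. For a closed family $\cA$, let $\cA^{(3)}$ be the set of its members with exactly three parts.

\begin{lemma}\label{L:three}
Two closed families give equivalent spaces if and only if they have the same members with exactly three parts.
\end{lemma}

\begin{proof}
The contracted F-curves determine $\cA^{(3)}$ by Proposition~\ref{P:assignment}. Conversely, let $\lambda=(\lambda_1,\dots,\lambda_k)$ with $k\geq 3$, and put $s_i=\lambda_1+\dots+\lambda_i$. By repeated use of \eqref{E:closed},
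\begin{align*}
\lambda\in\cA &\iff (s_{i-1},\lambda_i)\in\cA\quad\text{for all } 2\leq i\leq k\\
&\iff (s_{i-2},\lambda_{i-1},\lambda_i)\in\cA\quad\text{for all } 3\leq i\leq k.
\end{align*}
So $\cA^{(3)}$ determines which forks with at least four special points are assigned. Forks with three special points have no moduli, so Proposition~\ref{P:contraction}(2) shows that $\cA^{(3)}$ determines the contracted curves.
\end{proof}

\subsection{Compactifications that are not schemes}
Let $g\geq 75$, and put $r=\lfloor g/15\rfloor\geq 5$ and $T=3r$. Let $\cT$ be the set of partitions of $T$ into three parts, each less than $T/2$. These are the integer triangles of perimeter $T$, so
\[
|\cT|=T^2/48+O(T)=g^2/1200+O(g).
\]
For $\cS\subset\cT$, let $\cA_\cS$ consist of the partitions $(a,b,c)$, $(a,b)$, and $(a+b,c)$, where $(a,b,c)$ runs over the members of $\cS$ with their parts taken in every order.

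\begin{lemma}
$\cA_\cS$ is a closed family, and $\cA_\cS^{(3)}=\cS$.
\end{lemma}

\begin{proof}
By construction, $\mu\circ\nu\in\cA_\cS$ implies $\mu,\nu\in\cA_\cS$. Conversely, let $\mu,\nu\in\cA_\cS$ be composable. Every member of $\cA_\cS$ has size greater than $T/2$, and the only members with a part greater than $T/2$ have the form $(T-c,c)$ with $c<T/2$. So $\mu=(T-c,c)$ and $|\nu|=T-c$. Then $\nu=(a,b)$ comes from a member of $\cS$ whose third part is $T-a-b=c$. Thus $\mu\circ\nu=(a,b,c)\in\cS$.
\end{proof}

Since $r\geq 5$, the following five partitions lie in $\cT$:
\begin{gather*}
\lambda^0=(r,r,r),\qquad \lambda^1=(r-1,r-1,r+2),\qquad \lambda^2=(r-2,r+1,r+1),\\
\lambda^3=(r-1,r,r+1),\qquad \lambda^4=(r-2,r,r+2).
\end{gather*}
Counting the occurrences of each part and using \eqref{E:degrees}, we obtain
\begin{equation}\label{E:five}
\beta_{\lambda^0}+\beta_{\lambda^1}+\beta_{\lambda^2}=2\beta_{\lambda^3}+\beta_{\lambda^4}.
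\end{equation}

Suppose that $\cS$ contains $\lambda^1,\dots,\lambda^4$ but not $\lambda^0$. As $5T\leq g$, we can attach five forks of types $\lambda^0,\dots,\lambda^4$, together with their tails, to a smooth curve of genus $g-5T$. Through the resulting point $C\in\M_g$ pass F-curves of all five types, and $\pi$ contracts exactly the last four of them. If $\pi(C)$ had an affine neighborhood, Lemma~\ref{L:key} would give a divisor of positive degree on $\beta_{\lambda^0}$ and of degree $0$ on the other four classes. This contradicts \eqref{E:five}.

So $\M_g(Z_{\cA_\cS})$ is not a scheme for at least $2^{|\cT|-5}$ choices of $\cS$. These spaces are pairwise inequivalent by Lemma~\ref{L:three}. This proves the first assertion of Theorem~\ref{T:count}.

\subsection{Projective compactifications}
Suppose that $\M_g(Z_\cA)$ is projective, and let $H$ be the pullback to $\M_g$ of an ample class. For a partition $\lambda$ with three parts, Proposition~\ref{P:assignment} shows that $H\cdot\beta_\lambda=0$ if and only if $\lambda\in\cA$. Let $V\subset N_1(\M_g)$ be the span of the classes $\beta_\lambda$ with $\lambda\in\cA^{(3)}$. Since $H$ vanishes on $V$,
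\[
\cA^{(3)}=\{\lambda\mid \beta_\lambda\in V\}.
\]
There are at most $g^3$ classes $\beta_\lambda$, and $\dim N_1(\M_g)=\lfloor g/2\rfloor+2$ for $g\geq 3$ \cite{AC}. As $V$ has a basis consisting of such classes, there are at most
\[
(g^3+1)^{\lfloor g/2\rfloor+2}=2^{O(g\log g)}
\]
possibilities for $V$, and hence for $\cA^{(3)}$. By Lemma~\ref{L:three}, this completes the proof of Theorem~\ref{T:count}. \qed

\end{document}
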